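# Knapsack problems in lattices of Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of the subset sum problem in every lattice of a connected linear Lie group. For a lattice in a semisimple group the problem is in $\mathbf P$ if the real rank is at most one, and is $\mathbf{NP}$-complete otherwise. The main step is $\mathbf{NP}$-hardness for uniform lattices of higher rank, including those of $\mathrm{SL}_3(\mathbb R)$, which contain none of the subgroups previously known to make the problem hard.

**Contents.** 1. Introduction. 2. General properties. 3. Lattices with easy SSP. 4. Approximation by positive words. 5. SSP in uniform lattices of higher rank. 6. Lattices with hard SSP.

## 1. Introduction

### 1.1. Motivation

Myasnikov, Nikolaev and Ushakov [21] carried the subset sum and knapsack problems over to arbitrary groups. They solved subset sum in polynomial time in hyperbolic groups and in nilpotent groups, and proved it $\mathbf{NP}$-complete in $BS(1,2)$ and $\mathbb Z\wr\mathbb Z$. Their arguments differ from group to group. They asked whether there is a common explanation of hardness among groups with an easy word problem.

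Lattices in linear Lie groups are a natural family in which to answer this question. Up to finite index, the family includes all polycyclic groups, the fundamental groups of hyperbolic manifolds of finite volume, and all arithmetic lattices. Each of these groups has its word problem in $\mathbf P$. We classify the subset sum problem for the whole family.

### 1.2. Stating the problems

Fix a finitely generated group $\Gamma$. Its elements are given as words in a finite generating set, and $|g|$ denotes word length. The following problems are from [21]. In each of them the input includes $g_1,\dots,g_k,g\in\Gamma$.

**The subset sum problem (SSP):** Is $g=g_1^{\varepsilon_1}\cdots g_k^{\varepsilon_k}$ for some $\varepsilon_i\in\{0,1\}$?

**The knapsack problem (KP):** Does the same equation have a solution in non-negative integers?

**The submonoid membership problem (SMP):** Is $g$ a product of elements of $\{g_1,\dots,g_k\}$?

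The bounded versions **BKP** and **BSMP** take an additional unary input $m$. It bounds the exponents in the first case and the number of factors in the second. We also use a problem of Frenkel, Nikolaev and Ushakov [7].

**The acyclic graph word problem (AGWP):** The input is a finite acyclic directed graph with edges labelled by words, and two distinct vertices $\iota,\tau$. Is there a path from $\iota$ to $\tau$ whose label is trivial in $\Gamma$?

### 1.3. What is new?

The known hardness proofs for SSP in linear groups use a subgroup in which a computation can be written down exactly. This is either a solvable group of exponential growth [15, 21, 22] or $F_2\times F_2$ [19]. A uniform lattice in $\mathrm{SL}_3(\mathbb R)$ has no such subgroup. Its solvable subgroups are virtually abelian and undistorted [4], and $\mathrm{SL}_3(\mathbb R)$ does not contain $F_2\times F_2$. We show that its subset sum problem is nevertheless $\mathbf{NP}$-complete.

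The explanation is that the mechanism behind $BS(1,2)$ survives in a limit. Take lattice elements that move along a singular geodesic of the symmetric space, and rescale their matrices. In higher rank the limits include a one-parameter unipotent group. This group adds real numbers, and conjugation by a diagonal matrix exposes their binary digits. Three steps turn this observation into a reduction.

1. We approximate the unipotent group with exponential accuracy by words of polynomial length. Inverting a word reverses its direction along the geodesic, so the approximation cannot use inverses.
2. We construct an acyclic graph of polynomial size that measures the norm of a lattice element up to a bounded factor. It converts an approximate computation into an exact equation in the lattice.
3. We remove the graph by encoding its vertices as elements of the lattice.

### 1.4. Results

The main result is the following.

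**Theorem A.** *Let $\Gamma$ be an irreducible uniform lattice in a connected semisimple Lie group with trivial center, no compact factors, and real rank at least two. Then SSP, BKP and BSMP for $\Gamma$ are $\mathbf{NP}$-complete, and KP and SMP for $\Gamma$ are $\mathbf{NP}$-hard.*

It supplies the missing case of a complete classification. Call a group *tame* if all its polycyclic subgroups are virtually nilpotent.

**Theorem B.** *Let $\Gamma$ be a lattice in a connected closed subgroup $G$ of $\mathrm{GL}_n(\mathbb R)$.*

1. *If $\Gamma$ is tame and $G/\mathrm{Rad}(G)$ has real rank at most one, then SSP, BKP and BSMP for $\Gamma$ are in $\mathbf P$.*
2. *In every other case SSP and BKP for $\Gamma$ are $\mathbf{NP}$-complete.*

**Corollary C.** *Let $\Gamma$ be a lattice in a connected linear semisimple Lie group $G$. Then $\mathrm{SSP}(\Gamma)$ is in $\mathbf P$ if $\operatorname{rank}_{\mathbb R}G\le1$, and is $\mathbf{NP}$-complete if $\operatorname{rank}_{\mathbb R}G\ge2$.*

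The closest earlier result is the dichotomy for polycyclic groups. Nikolaev and Ushakov [22] proved that SSP is $\mathbf{NP}$-complete in every polycyclic group that is not virtually nilpotent, following an example of König, Lohrey and Zetzsche [15]. Lohrey and Zetzsche [19] proved that $\mathrm{SSP}(F_2\times F_2)$ is $\mathbf{NP}$-complete. We use both theorems in Section 6. Part 1 of Theorem B is the easier half. It combines the two tractable cases of [21], hyperbolic and nilpotent groups; see also [7, 18]. Hume, Mackay and Tessera [14] found a similar dividing line for the Poincaré profiles of Lie groups.

Several ideas in the proofs come from elsewhere. Section 3 uses triangulations of loops by short chords, as in Gilman [12]. Section 4 is a version of the Solovay–Kitaev algorithm; see [5], and [16] for noncompact groups. The idea of replacing inverses by self-correcting words is due to Bouland and Giurgica-Tiron [3], and cancellation along an Euler circuit is due to Viola and Knill [25]. The finite set of corrections in Lemma 5.1 is in the spirit of Abels, Margulis and Soifer [1]. Norms attached to the vertices of a graph appear in work on the joint spectral radius [2]. The encoding of vertices in Section 5.5 follows [7], where an additional free group supplies the markers. We find the markers inside $\Gamma$ by a quantitative form of Tits' ping-pong argument [24].

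We do not address the decidability of KP or SMP in these lattices.

## 2. General properties

### 2.1. Problems set-up

The size of an instance of AGWP is the number of vertices and edges plus the total length of the labels. The graphs in [21, §5] reduce SSP, BKP and BSMP to AGWP. The problems SSP and BKP are equivalent, and hardness passes from a finitely generated subgroup to the whole group [21, §2].

Finitely generated subgroups of $\mathrm{GL}_n(\mathbb R)$ have word problem in $\mathbf P$ [17]. Hence SSP, BKP, BSMP and AGWP are in $\mathbf{NP}$ for every group considered below. All reductions are deterministic polynomial-time many-one reductions.

The group is always fixed, so an algorithm may contain a finite amount of data depending on it. The letter $C$ denotes a constant depending only on such data; its value may change from line to line. Matrices over a fixed real number field are multiplied exactly. Norms, roots, logarithms and exponentials are computed to polynomially many binary digits.

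### 2.2. Basic facts on lattices

We refer to [20, 23] for the theory of lattices. Let $\Gamma\le G$ be as in Theorem B. Let $\bar G$ be the quotient of $G/\mathrm{Rad}(G)$ by its center and its compact factors. Write $\Lambda$ for the image of $\Gamma$ in $\bar G$, and $N$ for the kernel of $\Gamma\to\Lambda$.

**Lemma 2.1.** *The group $\Lambda$ is a lattice in $\bar G$, and $N$ is virtually polycyclic.*

*Proof.* The first assertion is classical; see [9] and [23, Ch. VIII]. The kernel of $G\to\bar G$ is amenable, so $N$ is virtually solvable by [24]. Discrete solvable subgroups of $\mathrm{GL}_n(\mathbb R)$ are polycyclic. ∎

In particular $\Gamma$ is finitely generated. A finite-index subgroup of $\Lambda$ is a direct product of irreducible lattices, which we call the *factors* of $\Lambda$.

We use the following consequence of Kolchin's theorem twice. If all eigenvalues of all elements of a subgroup of $\mathrm{GL}_m(\mathbb Z)$ are roots of unity, then its congruence subgroup of level $3$ is unipotent.

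**Lemma 2.2.** *A non-uniform irreducible lattice of real rank at least two is not tame.*

*Proof.* By Margulis' arithmeticity theorem, we may replace the lattice by $\mathbf G(\mathbb Z)$, where $\mathbf G$ is $\mathbb Q$-simple, $\mathbb Q$-isotropic and of real rank at least two. Let $\mathbf L\mathbf U$ be a Levi decomposition of a maximal proper parabolic $\mathbb Q$-subgroup. Let $\mathbf H$ be the identity component of the common kernel of the $\mathbb Q$-characters of $\mathbf L$. Then $\mathbf H$ is reductive of positive real rank, and $\mathbf H(\mathbb Z)$ is a lattice in $\mathbf H(\mathbb R)$.

The action of $\mathbf H$ on $\operatorname{Lie}\mathbf U$ has finite kernel. Indeed, the Lie algebra of the kernel of $\mathbf L$ also centralizes the opposite unipotent radical, so it is a proper $\mathbb Q$-ideal of $\operatorname{Lie}\mathbf G$.

Suppose that all eigenvalues of $\mathbf H(\mathbb Z)$ on $\operatorname{Lie}\mathbf U$ are roots of unity. Then $\mathbf H(\mathbb Z)$ is virtually nilpotent, and its semisimple elements have finite order. Borel density makes the derived group of $\mathbf H(\mathbb R)$ compact. The central torus has a finite lattice, so it is compact too. This contradicts the positivity of the rank.

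Thus some $\gamma\in\mathbf H(\mathbb Z)$ has an eigenvalue on $\operatorname{Lie}\mathbf U$ that is not a root of unity. The group $\langle\gamma\rangle\mathbf U(\mathbb Z)$ is polycyclic and not virtually nilpotent. ∎

**Lemma 2.3.** *Suppose that $\Gamma$ is tame. Then every factor of $\Lambda$ is uniform or has rank one. Moreover, $N$ is virtually nilpotent and at most polynomially distorted in $\Gamma$.*

*Proof.* The preimage of a polycyclic subgroup of $\Lambda$ is virtually polycyclic. So $\Lambda$ is tame, and Lemma 2.2 gives the first assertion.

Uniform lattices have at most quadratic Dehn function [4]. Lattices of rank one are hyperbolic relative to virtually nilpotent groups, and so have polynomially bounded Dehn function [6, 10]. Hence the Dehn function of $\Lambda$ is polynomially bounded.

By tameness, $N$ has a characteristic torsion-free nilpotent subgroup $N_0$ of finite index. For each $\gamma\in\Gamma$ the group $\langle\gamma\rangle N_0$ is polycyclic, hence virtually nilpotent. So the eigenvalues of $\gamma$ on the Mal'cev Lie algebra of $N_0$ are roots of unity, and $\Gamma$ acts on this algebra virtually unipotently. Consequently, conjugating a fixed element of $N_0$ by a word of length $m$ gives an element whose length in $N_0$ is polynomial in $m$.

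The group $\Gamma/N_0$ has a finite normal subgroup with quotient $\Lambda$, so it too has polynomially bounded Dehn function. A word representing an element of $N_0$ is therefore a product of polynomially many conjugates of fixed elements of $N_0$, with conjugators of polynomial length. Thus $N_0$, and hence $N$, is at most polynomially distorted. ∎

## 3. Lattices with easy SSP

In this section we prove part 1 of Theorem B.

**Theorem 3.1.** *If $\Gamma$ is tame and $\bar G$ has real rank at most one, then $\mathrm{AGWP}(\Gamma)\in\mathbf P$.*

*Proof.* Let $\Gamma$ act through $\Lambda$ on a hyperbolic space $X$ with base point $o$, chosen as follows. If $\Lambda$ is word hyperbolic, take its Cayley graph. Otherwise take the symmetric space of $\bar G$. In this second case $\bar G\ne\mathrm{PSL}_2(\mathbb R)$, so $\Lambda$ can be conjugated to have algebraic entries [8].

In both cases $d(o,\gamma o)$ can be computed to within any fixed error in time polynomial in the length of a word for $\gamma$. Also, at most $e^{C(R+1)}$ elements of $\Lambda$ move $o$ by at most $R$.

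Two elements of $\Gamma$ of length at most $n$ with the same image in $\Lambda$ differ by an element of $N$ of length at most $2n$ in $\Gamma$. By Lemma 2.3 and the polynomial growth of $N$, there are polynomially many such differences. So, for each constant $c$, the set
$$
\{\gamma\in\Gamma:\ |\gamma|\le n,\ d(o,\gamma o)\le c\log n+1\} \tag{3.1}
$$
has polynomial size.

Consider a trivial word of length $m\le n$, where $n\ge 2$. Its prefixes give points $p_0,\dots,p_m=p_0$ of $X$, with consecutive distances at most a constant $D$. By the tree approximation theorem [11, Ch. 2], these points map to a tree so that no distance increases and none decreases by more than $C\log n$.

Among $p_1,\dots,p_{m-1}$, choose a point $x$ farthest from $p_0$ in the tree. Let $y,z$ be its neighbours in the sequence. The four-point condition in the tree gives
$$
d(y,z)+d(x,p_0)\le\max\{d(x,y)+d(z,p_0),\ d(x,z)+d(y,p_0)\}\le D+d(x,p_0).
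$$
So we can delete $x$ and keep all consecutive tree distances at most $D$. Repeating this step, we assemble the word by successively joining adjacent subwords, each of which moves $o$ by at most $c\log n$. Here $c$ is a constant.

Now take an instance of AGWP of size $n$, and subdivide it so that labels have length at most one. Build a table of triples $(p,q,\gamma)$, each stored with a path from $p$ to $q$ whose label represents $\gamma$. Begin with the edges. From $(p,q,\gamma)$ and $(q,r,\gamma')$ form $(p,r,\gamma\gamma')$. Keep it if its displacement is at most $c\log n$, and discard it if the displacement exceeds $c\log n+1$; either decision is allowed in between. Remove duplicates using the word problem.

By (3.1) the table stabilizes in polynomial time. By the previous paragraph it then contains $(\iota,\tau,1)$ exactly when the instance is positive. ∎

## 4. Approximation by positive words

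In this section $M\le\mathrm{GL}(E)$ is a closed subgroup with semisimple Lie algebra $\mathfrak m$, where $E$ is a Euclidean space. We assume that $\mathfrak m$ has a basis of matrices with algebraic entries. Call a finite subgroup $F\le M$ *balanced* if its matrices have algebraic entries and it fixes no nonzero vector of $\mathfrak m$. For such a group,
$$
\sum_{f\in F}\operatorname{Ad}f=0\quad\text{on }\mathfrak m. \tag{4.1}
$$

**Proposition 4.1.** *Let $D\subseteq M$ be a compact neighbourhood of $1$ containing a balanced subgroup $F$. There are $\epsilon_0>0$ and a polynomial $\ell$ with the following property.*

*Let $\Sigma\subset M$ be finite, and suppose that every point of $D$ lies within $\epsilon_0$ of $\Sigma$. Given $g\in D$ and $p\in\mathbb N$, one can find a nonempty positive word over $\Sigma$, of length at most $\ell(p)$, whose value is within $2^{-p}$ of $g$. The running time is polynomial in $p$ and $|\Sigma|$, given access to the digits of $g$ and of the elements of $\Sigma$.*

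*If $\Sigma=\Sigma^{-1}$ is fixed, the same holds without a balanced subgroup.*

*Proof.* We use the same symbol for a word and its value. Suppose that we have a procedure that approximates every point of $D$ to within a small $\epsilon$. We construct one with error $O(\epsilon^{3/2})$ that makes a bounded number of calls to it. The implied constants do not depend on $\Sigma$.

*Step 1: inverses.* Let $x$ be a word approximating $\exp X$ to within $\epsilon$, where $X\in\mathfrak m$ is small. We find a positive word $\bar x$ with
$$
x\bar x=1+O(\epsilon^2). \tag{4.2}
$$
If $\Sigma=\Sigma^{-1}$, take the formal inverse. Otherwise let $x'$ approximate $\exp(-X)$, and put $z_1=xx'$. For each $f\in F\setminus\{1\}$ let $z_f$ approximate $f$. Then for every $f\in F$,
$$
z_f=\exp(Z_f)f,\qquad Z_f\in\mathfrak m,\quad \|Z_f\|=O(\epsilon).
$$

Consider the directed graph on $F$ with an edge $h\to hf$ labelled $f$ for every pair $(h,f)\in F\times F$. Choose an Euler circuit that begins with the loop at $1$. Let its labels be $f_1=1,f_2,\dots,f_t$, and put $h_i=f_1\cdots f_{i-1}$. The pairs $(h_i,f_i)$ run through $F\times F$ exactly once, and $f_1\cdots f_t=1$. By (4.1),
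$$
z_{f_1}\cdots z_{f_t}=\prod_{i=1}^t\exp(\operatorname{Ad}(h_i)Z_{f_i})
=1+\sum_{f\in F}\sum_{h\in F}\operatorname{Ad}(h)Z_f+O(\epsilon^2)=1+O(\epsilon^2).
$$
This word begins with $x$. Let $\bar x$ be the rest of it.

*Step 2: correction.* Given $g\in D$, find an $\epsilon$-approximation $w$, and write $w^{-1}g=\exp Z$ with $\|Z\|=O(\epsilon)$. Since $\mathfrak m=[\mathfrak m,\mathfrak m]$, we can fix a basis of $\mathfrak m$ consisting of brackets. Taking square roots of the coordinates of $Z$ gives
$$
Z=\sum_{i=1}^{\dim\mathfrak m}[X_i,Y_i],\qquad \|X_i\|,\|Y_i\|=O(\epsilon^{1/2}).
$$
Let $x_i,y_i$ be $\epsilon$-approximations of $\exp X_i,\exp Y_i$. By (4.2),
$$
x_iy_i\bar x_i\bar y_i=1+[X_i,Y_i]+O(\epsilon^{3/2}).
$$
Hence $w\prod_i x_iy_i\bar x_i\bar y_i=g+O(\epsilon^{3/2})$.

At the bottom of the recursion, a search through $\Sigma$ gives error at most $2\epsilon_0$. If $\epsilon_0$ is small, each level improves the error from $\epsilon$ to at most $\epsilon^{4/3}$. So $O(\log p)$ levels suffice. Each level multiplies the word length and the number of calls by a constant, so both are polynomial in $p$. All letters used are uniformly bounded, so $O(p+\ell(p))$ digits suffice for the arithmetic. ∎

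## 5. SSP in uniform lattices of higher rank

In this section we prove Theorem A. Let $G=G_1\times\dots\times G_l$ be the decomposition of the ambient group into simple factors. Either $l\ge2$, or $l=1$ and $G$ has rank at least two. We identify $G$ with its image in the adjoint representation.

### 5.1. Auxiliary results

By local rigidity, in a suitable basis of $\mathfrak g$ the structure constants and the entries of $\Gamma$ are algebraic [23, Ch. VI–VII]. Cartan and root space decompositions exist over the real algebraic numbers. We may therefore fix a real number field $\Bbbk$ over which the finitely many matrices, vectors and subspaces used in exact computations are defined.

Fix a maximal compact subgroup $K$, a Cartan subspace $\mathfrak a$, and a system of positive restricted roots. We use the associated inner product on $\mathfrak g$ and operator norms. Every $g\in G$ has the form $k\exp(H)k'$ with $k,k'\in K$ and $H\in\mathfrak a$, and $\|g^{-1}\|=\|g\|$. Fix a compact set $Q\ni1$ with $G=\Gamma Q$.

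**Lemma 5.1.**

(a) *There is a polynomial-time algorithm that, given $g\in G$ with entries in $\Bbbk$, finds a word $\gamma\in\Gamma$ with $\|\gamma^{-1}g\|\le C$.*

(b) *Let $\Omega\subseteq G$ be an open set such that $\Gamma\cap b\Omega b'\neq\emptyset$ for all $b,b'\in G$. There are a compact set $B\subset\Omega$ and a polynomial-time algorithm that, given $g,g'\in G$ with entries in $\Bbbk$, finds a word $\gamma\in\Gamma\cap gBg'$.*

*Proof.* (a) Let $c$ bound the norms of the elements of $Q$, and suppose that $\|g\|\ge2c$. Write $g=k\exp(H)k'$, and choose $t\in(0,1]$ so that $g_0=k\exp(tH)$ has norm $2c$. Choose $s\in\Gamma$ with $s^{-1}g_0\in Q$. Then $\|s\|\le2c^2$, so $s$ lies in a fixed finite set. Moreover,
$$
\|s^{-1}g\|\le c\,\|g_0^{-1}g\|=\|g\|/2 .
$$
By trying all elements of this finite set we can therefore reduce the norm by a factor of at least $3/2$. After $O(1+\log\|g\|)$ such steps the norm is bounded.

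(b) Applying (a) to $g$ and $g'^{-1}$ gives lattice elements $gb_1$ and $b_2g'$, where $(b_1,b_2)$ lies in a fixed compact set. By hypothesis, for every such pair there is $f\in\Gamma$ with $b_1fb_2\in\Omega$. The same $f$ works on a neighbourhood of the pair, with values in a compact subset of $\Omega$.

Finitely many of these neighbourhoods cover the compact set of pairs. Thus a suitable $f$ can be read from a fixed table, using a bounded number of digits of $b_1$ and $b_2$. Output $(gb_1)f(b_2g')$. ∎

We next choose a representation. Let $\mathfrak n$ be the sum of the positive root spaces of $\mathfrak g_1$, and let $v_+$ be a unit vector spanning the line $\bigwedge^{\dim\mathfrak n}\mathfrak n$. Let $V\subseteq\bigwedge^{\dim\mathfrak n}\mathfrak g_1$ be the submodule generated by $v_+$, and let $\rho$ be the representation of $G$ on $V$. It has the following standard properties.

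- It is irreducible, and the factors $G_2,\dots,G_l$ act trivially.
- Its highest restricted weight $\chi$ is the sum of the positive roots of $\mathfrak g_1$, counted with multiplicity. So $\chi(H_\alpha)>0$ for the coroot $H_\alpha$ of every simple root $\alpha$ of $\mathfrak g_1$.
- The weight spaces of $\chi$ and $-\chi$ are lines, spanned by unit vectors $v_+$ and $v_-$.
- The group $\rho(K)$ is orthogonal, and $\rho(\exp\mathfrak a)$ consists of positive symmetric operators.

### 5.2. Unipotent matrices as limits of lattice elements

We choose a simple root $\alpha$ of $\mathfrak g_1$ and a subspace $E\subseteq V$. If $l\ge2$, let $\alpha$ be arbitrary and put $E=V$.

If $l=1$, choose $\alpha$ so that $2\alpha$ is not a root and
$$
\alpha(H_\beta)=-1\quad\text{for some root }\beta. \tag{5.1}
$$
This is possible because the root system is irreducible of rank at least two. If it is reduced, take adjacent simple roots $\alpha,\beta$ with $|\alpha|\le|\beta|$. In type $BC_n$, take $\alpha=e_{n-1}-e_n$ and $\beta=2e_n$.

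Still for $l=1$, let $H\in\mathfrak a$ be the element on which $\alpha$ vanishes and all other simple roots equal $1$. Put $a=\exp((\log2)H)$, and let $E$ be the eigenspace of $\rho(a)$ for its largest eigenvalue $\mu$.

In both cases let $P$ be the orthogonal projection onto $E$. Fix $0\ne e\in\mathfrak g_\alpha$, and put
$$
n(y)=\rho(\exp ye),\qquad d=\exp((\log2)H_\alpha).
$$
Both $n(y)$ and $\rho(d)$ commute with $P$, and
$$
\rho(d)\,n(y)\,\rho(d)^{-1}=n(4y). \tag{5.2}
$$
Since $\chi(H_\alpha)>0$, the element $e$ acts nontrivially on $E$. So $n(y)P$ is a nonconstant polynomial in $y$. Therefore $\|n(y)P\|\to\infty$ as $|y|\to\infty$, and $\|n(y)P\|\ge1$ for all $y$ by unipotence.

The aim of this subsection is the following statement.

**Proposition 5.2.** *There is a polynomial-time algorithm that, given a rational $y\in[-1,1]$ and a unary $p$, finds a word $w\in\Gamma$ and a rational $\lambda>0$ such that*
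$$
\|\lambda^{-1}\rho(w)-n(y)P\|\le2^{-p}.
$$

If $l\ge2$, this follows at once. By irreducibility, $\Gamma$ projects densely to $G_1$. Apply the last assertion of Proposition 4.1 to $M=\rho(G)$ and the image of a fixed finite symmetric subset of $\Gamma$, and take $\lambda=1$.

For the rest of this subsection let $l=1$. Let $L$ be the centralizer of $a$ in $G$. Let $U^+$ and $U^-$ be the unipotent groups corresponding to the roots that are positive and negative on $H$. The set $U^-LU^+$ is open in $G$, and its three coordinates are unique and continuous. The group $L$ commutes with $P$. Since $E$ is the top eigenspace of $\rho(a)$,
$$
\rho(u^+)P=P,\qquad P\rho(u^-)=P\qquad(u^\pm\in U^\pm).
$$
For $b=u^-xu^+$ with $x\in L$, put
$$
\lambda(b)=|\det\rho(x)|_E|^{1/\dim E},\qquad h(b)=\lambda(b)^{-1}\rho(x)|_E .
$$
Then
$$
P\rho(b)P=\lambda(b)h(b)P. \tag{5.3}
$$
The restriction of $h$ to $L$ is a homomorphism, and $h(a)=1$. Put $M=h(L)$.

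**Lemma 5.3.** *The group $M$ is closed in $\mathrm{GL}(E)$, has simple Lie algebra, and contains a balanced subgroup.*

*Proof.* The Lie algebra of $L$ is $\mathfrak g_{-\alpha}\oplus\mathfrak g_0\oplus\mathfrak g_\alpha$. The spaces $\mathfrak g_{\pm\alpha}$ generate a simple ideal $\mathfrak m$ of real rank one. Since $2\alpha$ is not a root, $\mathfrak m\cong\mathfrak{so}(k,1)$ for some $k\ge2$; see [13, Ch. IX–X]. A complementary ideal lies in $\mathfrak g_0$ and centralizes $\mathfrak m$.

By the Poincaré–Birkhoff–Witt theorem, $E$ is generated from $v_+$ by $\mathfrak g_{-\alpha}$. The line $\mathbb Rv_+$ is the top eigenspace of $H_\alpha$ in $E$. An operator on $E$ that commutes with $\mathfrak m$ preserves this line, and so is scalar.

It follows that the complementary ideal acts by scalars, and that the Lie algebra of $M$ is $\mathfrak m$. It also follows that the kernel of $\operatorname{Ad}\colon M\to\operatorname{Aut}(\mathfrak m)$ lies in $\{\pm1\}$. The group $M$ is closed because it has finitely many components and its identity component is semisimple.

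It remains to find a finite subgroup of $\operatorname{Ad}(M)$ without nonzero fixed vectors; its preimage in $M$ will be balanced. Both constructions below can be made over the real algebraic numbers.

If $k\ge3$, take the diagonal matrices in $\mathrm{SO}(k)\le\mathrm{SO}^\circ(k,1)$. The standard basis vectors of $\mathfrak{so}(k,1)\cong\bigwedge^2\mathbb R^{k+1}$ are common eigenvectors, and each of them is negated by some element of this group.

If $k=2$, then $\mathfrak m=\mathfrak{sl}_2(\mathbb R)$. Take a homomorphism $\mathrm{SL}_2(\mathbb R)\to G$ associated with the root $\beta$ in (5.1). The image of $-I$ acts on each root space $\mathfrak g_\delta$ by $(-1)^{\delta(H_\beta)}$ and acts trivially on $\mathfrak g_0$. So it lies in $L$, and by (5.1) it acts on $\mathfrak m$ as conjugation by $\operatorname{diag}(1,-1)$. Hence $\operatorname{Ad}(M)=\mathrm{PGL}_2(\mathbb R)$. The subgroup of order four generated by the classes of
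$$
\begin{pmatrix}1&0\\0&-1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}0&1\\1&0\end{pmatrix}
$$
fixes no nonzero vector of $\mathfrak{sl}_2(\mathbb R)$. ∎

**Lemma 5.4.** *For every $m\in M$ and $\epsilon>0$, the open set*
$$
\Omega=\{b\in U^-LU^+:\ \|h(b)-m\|<\epsilon\}
$$
*satisfies the hypothesis of Lemma 5.1(b).*

*Proof.* Choose $x\in L$ with $h(x)=m$. We claim that there is a neighbourhood $O$ of $1$ in $G$ such that $Oxa^tO\subseteq\Omega$ for all integers $t\ge0$. Write two elements of $O$ as $u_i^-x_iu_i^+$, $i=1,2$, with all coordinates near $1$. Then
$$
(u_1^-x_1u_1^+)\,xa^t\,(u_2^-x_2u_2^+)
=u_1^-a^t\big[x_1(a^{-t}u_1^+a^t)\,x\,u_2^-x_2\big]u_2^+ .
$$
Conjugation by $a^{-t}$ contracts $U^+$. So the element in brackets is near $x$, uniformly in $t$. It therefore lies in $U^-LU^+$, with $L$-coordinate near $x$. Since $a$ normalizes $U^-$ and $h(a)=1$, the claim follows.

By the Howe–Moore theorem, right multiplication by $a$ is mixing on $\Gamma\backslash G$. So for any $b,b'\in G$ and large $t$, the set $(bOx)a^t$ meets $\Gamma(Ob')^{-1}$. This says that $\Gamma$ meets $bOxa^tOb'\subseteq b\Omega b'$. ∎

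*Proof of Proposition 5.2 for $l=1$.* Choose a compact neighbourhood $D$ of $1$ in $M$ that contains a balanced subgroup and all $n(y)|_E$ with $|y|\le1$. Let $\epsilon_0$ and $\ell$ be given by Proposition 4.1. Fix finitely many points $m_j\in M$ such that every point of $D$ is within $\epsilon_0/2$ of one of them. Let $\Omega_j$ be the set in Lemma 5.4 for $m_j$ and $\epsilon_0/2$.

Given an integer $T$, Lemma 5.1(b) produces in polynomial time words
$$
\sigma_j=a^Tb_ja^T\in\Gamma,
$$
where $b_j$ lies in a fixed compact subset of $\Omega_j$. The matrix $b_j$ can be computed exactly from $\sigma_j$. Since $\rho(a)^T=\mu^T(P+O(2^{-T}))$, formula (5.3) gives
$$
\rho(\sigma_j)=\lambda_j\big(h(b_j)P+O(2^{-T})\big),\qquad \lambda_j=\mu^{2T}\lambda(b_j). \tag{5.4}
$$

For every $T$, the set $\Sigma=\{h(b_j)\}$ satisfies the hypothesis of Proposition 4.1. So we can find $j_1,\dots,j_s$, with $1\le s\le\ell(p+2)$, such that $h(b_{j_1})\cdots h(b_{j_s})$ is within $2^{-p-2}$ of $n(y)|_E$. Put
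$$
w=\sigma_{j_1}\cdots\sigma_{j_s},\qquad\lambda=\lambda_{j_1}\cdots\lambda_{j_s}.
$$
Multiplying the estimates (5.4), we obtain
$$
\|\lambda^{-1}\rho(w)-n(y)P\|\le2^{-p-2}+C^s2^{-T}.
$$
Neither $C$ nor $\ell$ depends on $T$. We can therefore choose $T$ in advance, polynomial in $p$, so that the last term is at most $2^{-p-2}$. Finally, replace $\lambda$ by a sufficiently close rational number. ∎

### 5.3. Acyclic graphs that measure norms

From now on $l$ is arbitrary. We allow the edges of a graph to carry real weights as well as labels. The weight of a path is the sum of the weights of its edges.

**Lemma 5.5.** *Given a unary $t$, one can construct in polynomial time a weighted acyclic graph, with bounded edge weights, that has the following properties.*

(a) *Every path from $\iota$ to $\tau$ with label $g\in\Gamma$ has weight at least $\log\|\rho(g^{-1})\|$.*

(b) *Every $g\in\Gamma$ with $|g|\le t$ is the label of a path from $\iota$ to $\tau$ of weight at most $\log\|\rho(g^{-1})\|+C$.*

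*The constant $C$ does not depend on $t$.*

*Proof.* We may assume that $t$ is large. Fix an orthonormal basis of $V$. Let $\mathcal Q_t$ be the set of matrices with entries in $t^{-1}\mathbb Z$ that lie in a fixed compact neighbourhood of $\rho(Q)$ in $\mathrm{GL}(V)$. For this neighbourhood we take a set defined by rational bounds on the entries of a matrix and of its inverse. The set $\mathcal Q_t$ has polynomial size and contains $I$.

Let $S\subset\Gamma$ be a fixed finite set, specified below. The vertices are the pairs $(i,x)$ with $0\le i\le t$ and $x\in\mathcal Q_t$. Put $\iota=(0,I)$ and $\tau=(t,I)$. For all $s\in S$ and $x,x'\in\mathcal Q_t$, add an edge
$$
(i-1,x)\xrightarrow{\ s\ }(i,x')\qquad\text{of weight}\quad\log\|x'^{-1}\rho(s)^{-1}x\|.
$$
Along a path from $\iota$ to $\tau$ with label $g$, the matrices in this formula multiply, in reverse order, to $\rho(g^{-1})$. So (a) follows from submultiplicativity of the norm.

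For (b), write $g=k\exp(Y)k'$ with $Y\in\mathfrak a$. Since $|g|\le t$, the vector $Y/t$ lies in a fixed bounded set. Put $g_0=1$, $g_t=g$, and $g_i=k\exp(iY/t)$ for $0<i<t$. Then $g_{i-1}^{-1}g_i\in K\exp(Y/t)K$, and therefore
$$
\|\rho(g_i^{-1}g_{i-1})\|=\|\rho(g^{-1})\|^{1/t}. \tag{5.5}
$$

Write $g_i=\gamma_iq_i$ with $\gamma_i\in\Gamma$ and $q_i\in Q$, taking $q_0=q_t=1$. The elements $s_i=\gamma_{i-1}^{-1}\gamma_i$ lie in a finite set independent of $g$ and $t$. We take this set as $S$. We have $s_1\cdots s_t=g$ and
$$
q_i^{-1}s_i^{-1}q_{i-1}=g_i^{-1}g_{i-1}.
$$

Choose $x_i\in\mathcal Q_t$ within $O(1/t)$ of $\rho(q_i)$, with $x_0=x_t=I$. All matrices involved lie in a fixed compact subset of $\mathrm{GL}(V)$. By (5.5), the $i$-th edge of the resulting path has weight $t^{-1}\log\|\rho(g^{-1})\|+O(1/t)$. Summing over $i$ proves (b). ∎

### 5.4. Reduction of the classical SSP to AGWP

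**Theorem 5.6.** $\mathrm{AGWP}(\Gamma)$ *is $\mathbf{NP}$-hard.*

*Proof.* Take an instance $x_1,\dots,x_k,x$ of the classical subset sum problem, consisting of positive integers in binary. For $\varepsilon\in\{0,1\}^k$ put
$$
z(\varepsilon)=\varepsilon_1x_1+\dots+\varepsilon_kx_k-x.
$$
Let $r$ be least with $4^r\ge x+x_1+\dots+x_k$. Let $J$ be a constant and $p$ a precision, both chosen below.

Apply Proposition 5.2 to $y_0=-4^{-r}x$ and to $y_i=4^{-r}x_i$ for $1\le i\le k$. This gives words $w_i$ and numbers $\lambda_i$. Put
$$
w(\varepsilon)=w_0w_1^{\varepsilon_1}\cdots w_k^{\varepsilon_k},\qquad
\lambda(\varepsilon)=\lambda_0\lambda_1^{\varepsilon_1}\cdots\lambda_k^{\varepsilon_k}.
$$
Since $n$ is a one-parameter group commuting with $P$,
$$
\|\lambda(\varepsilon)^{-1}\rho(w(\varepsilon))-n(4^{-r}z(\varepsilon))P\|\le C^{k+1}2^{-p}.
$$
Conjugate this estimate by $\rho(d)^{r+J}$ and use (5.2). For a suitable $p=O(k+r+J)$ we obtain
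$$
\|\lambda(\varepsilon)^{-1}\rho\big(d^{r+J}w(\varepsilon)d^{-r-J}\big)-n(4^Jz(\varepsilon))P\|\le\tfrac12 .
$$

By Lemma 5.1(a), we can compute a word $u\in\Gamma$ with $u=d^{-r-J}b$ and $\|b\|\le C$. Put $g(\varepsilon)=u^{-1}w(\varepsilon)u$. Then
$$
\log\|\rho(g(\varepsilon))\|-\log\lambda(\varepsilon)=\log\|n(4^Jz(\varepsilon))P\|+O(1). \tag{5.6}
$$
The error term is independent of the instance, of $\varepsilon$, and of $J$.

Build a weighted acyclic graph by joining the following pieces in series:

- one edge labelled $u^{-1}w_0$, of weight $-\log\lambda_0$;
- for each $i=1,\dots,k$, two parallel edges, one labelled $w_i$ of weight $-\log\lambda_i$, and one with empty label and weight $0$;
- one edge labelled $u$, of weight $0$;
- the graph of Lemma 5.5, with $t=2|u|+\sum_{i=0}^k|w_i|$, using the lengths of the computed words.

A path has trivial label exactly when, for some $\varepsilon$, its part before the last piece has label $g(\varepsilon)$ and its part in the last piece has label $g(\varepsilon)^{-1}$. By Lemma 5.5 and (5.6), the least weight of a path with trivial label is
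$$
\min_\varepsilon\ \log\|n(4^Jz(\varepsilon))P\|+O(1).
$$
If the subset sum instance is positive, this is at most an integer constant $C_1$ independent of $J$. If it is negative, then $|z(\varepsilon)|\ge1$ for all $\varepsilon$. Since $\|n(y)P\|\to\infty$, we can fix $J$ once and for all so that the least weight is then at least $C_1+3$.

It remains to remove the weights. Let $m$ be the number of edges. Replace each weight by a multiple of $1/m$ at distance at most $1/m$ from it. This changes the weight of each path by at most $1$. The weights are polynomially bounded, because $\lambda_i$ and $\|\rho(w_i)\|$ agree up to a bounded factor. So there are only polynomially many possible partial sums.

Record the partial sum in the vertex. Join each copy of the old terminal vertex whose sum is at most $C_1+1$ to a new terminal vertex, by an edge with empty label. The resulting instance of AGWP has polynomial size, and it is positive exactly when $z(\varepsilon)=0$ for some $\varepsilon$. ∎

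### 5.5. Reduction of AGWP to SSP

We now construct elements of $\Gamma$ that will stand for the vertices of a graph.

**Lemma 5.7.** *Given unary $m$ and $t$, one can compute in polynomial time words $c_1,\dots,c_m\in\Gamma$ with the following property. Consider any product*
$$
\Pi=c_{i_1}^{\delta_1}W_1c_{i_2}^{\delta_2}W_2\cdots W_{s-1}c_{i_s}^{\delta_s},\qquad s\ge1,
$$
*in which the exponents $\delta_j=\pm1$ alternate, consecutive indices $i_j$ are distinct, and the elements $W_j\in\Gamma$ satisfy $|W_j|\le t$. Then $|\Pi|>2t$.*

*Proof.* We first put points in general position, then approximate them in $\Gamma$, and then play ping-pong. We may assume $t\ge1$.

*Step 1: general position.* There is a polynomial curve $g\colon\mathbb R\to G_1$, with coefficients in $\Bbbk$, such that for each sign the vectors $\rho(g(\xi))v_\pm$ span $V$ and the functionals $\langle v_\pm,\rho(g(\xi))^{-1}\,\cdot\,\rangle$ span $V^*$.

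Indeed, fix bases of the root spaces of $\mathfrak g_1$. The exponentials of rational multiples of their vectors generate a Zariski dense subgroup of $G_1$. Since $\rho$ is irreducible, finitely many elements of this subgroup give the four spanning sets. Write all of these elements in one common form $\prod_j\exp(\xi_jX_j)$, and interpolate the parameters $\xi_j$ by polynomials in $\xi$.

Hence, for every $W\in\Gamma$ and each choice of sign,
$$
f_W(\xi,\eta)=\langle v_\pm,\ \rho(g(\xi)^{-1}Wg(\eta))\,v_\mp\rangle
$$
is a nonzero polynomial. Its degree in each variable is at most a constant $\nu$.

The coefficients of $f_W$ are fixed $\Bbbk$-linear combinations of the entries of $\rho(W)$. If $|W|\le t$, their denominators and all their Galois conjugates are bounded by $C^t$. Taking the field norm shows that every nonzero coefficient has absolute value between $C^{-t}$ and $C^t$, after enlarging $C$.

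Let $p_1,\dots,p_m$ be the first $m$ primes greater than $\nu$. Put $\xi_i=2^{\kappa tp_i}$ and $g_i=g(\xi_i)$, where $\kappa$ is a large integer constant. For $i\ne j$, the numbers $a'p_i+b'p_j$ with $0\le a',b'\le\nu$ are distinct. So distinct monomials evaluated at $(\xi_i,\xi_j)$ differ by a factor of at least $2^{\kappa t}$. The largest monomial with nonzero coefficient therefore dominates, and
$$
|f_W(\xi_i,\xi_j)|\ge\tfrac12C^{-t}.
$$

We can thus compute a number $R\ge100$, with $\log R$ polynomial in $m$ and $t$, that has the following two properties. First, $R$ bounds all $\|\rho(g_i^{\pm1})\|$ and all $\|\rho(W)\|$ with $|W|\le2t$. Second, for $i\ne j$ and $|W|\le t$, the operator $Y=\rho(g_i^{-1}Wg_j)$ satisfies
$$
\|Y\|\le R,\qquad|\langle v_\pm,Yv_\mp\rangle|\ge1/R. \tag{5.7}
$$

*Step 2: lattice elements.* Let $a_0\in\exp\mathfrak a$ be the element that acts on every simple root space as multiplication by $2$. Let $\pi_\pm$ be the orthogonal projections onto $\mathbb Rv_\pm$. For some $\mu_0>1$,
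$$
\rho(a_0)^{\pm T}=\mu_0^T\big(\pi_\pm+O(2^{-T})\big).
$$
The set
$$
\Omega=\{b\in G:\ \langle v_+,\rho(b)v_+\rangle\ne0,\ \ \langle v_-,\rho(b^{-1})v_-\rangle\ne0\}
$$
is nonempty and Zariski open. By Borel density it satisfies the hypothesis of Lemma 5.1(b). So we can compute words
$$
c_i=g_ia_0^Tb_ia_0^Tg_i^{-1}\in\Gamma,
$$
with $b_i$ in a fixed compact subset of $\Omega$. For a suitable $T=O(\log R)$ these satisfy
$$
\rho(c_i^{\pm1})=\rho(g_i)\,\theta(\pi_\pm+\Delta)\,\rho(g_i)^{-1},\qquad|\theta|\ge R^6,\quad\|\Delta\|\le R^{-5}. \tag{5.8}
$$
The scalar $\theta$ and the operator $\Delta$ depend on $i$ and on the sign.

*Step 3: ping-pong.* Say that a vector has *type $\pm$* and *size* $|\zeta|$ if it equals $\zeta(v_\pm+v')$, where $\zeta\ne0$, $v'\perp v_\pm$ and $\|v'\|\le1/(2R^2)$.

Let $v$ have type $\mp$ and size $1$, and let $Y$ satisfy (5.7). Then
$$
|\langle v_\pm,Yv\rangle|\ge\frac1{2R},\qquad\|\Delta Yv\|\le2R^{-4}.
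$$
So $\theta(\pi_\pm+\Delta)Yv$ has type $\pm$ and size at least $R^5/3$. The vector $\theta(\pi_\pm+\Delta)v_\pm$ also has type $\pm$ and size at least $R^5/3$.

Substitute (5.8) into $\rho(g_{i_1}^{-1}\Pi g_{i_s})$, and apply this operator to $v_+$ or $v_-$ according to the sign of $\delta_s$. By induction from the right, the result has norm at least $R^5/3$. Hence $\|\rho(\Pi)\|\ge R^3/3>R$. By the first property of $R$, this gives $|\Pi|>2t$. ∎

**Theorem 5.8.** $\mathrm{AGWP}(\Gamma)$ *reduces in polynomial time to each of SSP, BKP, BSMP, KP and SMP for $\Gamma$.*

*Proof.* Take an instance of size $t$ with vertices $1,\dots,m$, numbered so that every edge increases the number. Compute $c_1,\dots,c_m$ by Lemma 5.7. To an edge $i\xrightarrow{w}j$ assign the element $c_iwc_j^{-1}$. List these elements in nondecreasing order of $i$, and take $c_\iota c_\tau^{-1}$ as the target. For the bounded problems, take $t$ as the bound.

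A path from $\iota$ to $\tau$ with trivial label gives a subsequence of the list whose product is the target. This solves all five problems.

Conversely, suppose that the target is a product of listed elements, in any order and with any repetitions. Split the corresponding sequence of edges into maximal runs that form paths. If the labels of these paths are $W_1,\dots,W_s$, then
$$
c_\iota^{-1}\,(c_{i_1}W_1c_{j_1}^{-1})\cdots(c_{i_s}W_sc_{j_s}^{-1})\,c_\tau=1.
$$
Acyclicity gives $i_q\ne j_q$ and $|W_q|\le t$. Maximality gives $j_q\ne i_{q+1}$.

Cancel $c_\iota^{-1}c_{i_1}$ if $i_1=\iota$, and cancel $c_{j_s}^{-1}c_\tau$ if $j_s=\tau$. If any of the letters $c_i^{\pm1}$ remain, we obtain a relation $W'\Pi W''=1$, where $\Pi$ is as in Lemma 5.7 and $|W'|,|W''|\le t$. That lemma excludes such a relation. In particular it excludes $s=0$, since $\iota\ne\tau$.

So $s=1$, $i_1=\iota$, $j_1=\tau$ and $W_1=1$. The original instance is positive. ∎

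Theorems 5.6 and 5.8, together with the upper bounds in Section 2.1, prove Theorem A.

## 6. Lattices with hard SSP

We return to the notation of Section 2.2 and complete the classification.

**Proposition 6.1.** *If $\Gamma$ is tame, then $\mathrm{SSP}(\Lambda)$ reduces in polynomial time to $\mathrm{SSP}(\Gamma)$.*

*Proof.* Generate $\Lambda$ by the images of the generators of $\Gamma$. Then an instance $g_1,\dots,g_k,g$ of size $t$ can also be read in $\Gamma$. If $\varepsilon$ solves it in $\Lambda$, then
$$
(g_1^{\varepsilon_1}\cdots g_k^{\varepsilon_k})^{-1}g
$$
lies in $N$ and has length at most $t$ in $\Gamma$. By Lemma 2.3, its length in $N$ is at most $q(t)$ for a fixed polynomial $q$.

Append to $g_1,\dots,g_k$ a list consisting of $q(t)$ copies of a finite symmetric generating set of $N$. The new instance is solvable in $\Gamma$ if the old one is solvable in $\Lambda$. The converse follows by projecting to $\Lambda$. ∎

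*Proof of Theorem B.* Part 1 follows from Theorem 3.1. For part 2 it suffices to show that $\mathrm{SSP}(\Gamma)$ is $\mathbf{NP}$-hard.

If $\Gamma$ is not tame, it contains a polycyclic group that is not virtually nilpotent, and hardness follows from [22].

Suppose that $\Gamma$ is tame and $\bar G$ has rank at least two. If $\Lambda$ has at least two factors, then it contains $F_2\times F_2$ by the Tits alternative, so $\mathrm{SSP}(\Lambda)$ is $\mathbf{NP}$-hard by [19]. Otherwise $\Lambda$ is irreducible. It is then uniform by Lemma 2.3, and $\mathrm{SSP}(\Lambda)$ is $\mathbf{NP}$-hard by Theorem A. In both cases Proposition 6.1 transfers hardness to $\Gamma$. ∎

*Proof of Corollary C.* In rank at least two, apply Theorem B(2). In rank at most one, $N$ is finite, and $\Lambda$ is finite or hyperbolic relative to virtually nilpotent subgroups [6]. An infinite polycyclic subgroup of such a group is virtually cyclic or parabolic. So $\Gamma$ is tame, and Theorem B(1) applies. ∎
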